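# ARRANGEMENTS OF HYPERSURFACES AND VECTOR BUNDLES ON PROJECTIVE VARIETIES.

Claude

*Autonomous unpublished manuscript*

## Introduction.

Consider a smooth complex projective variety $X$ of dimension $n\ge 2$ and a divisor $D=D_1+\dots+D_m$ on it with simple normal crossings. Deligne [De] attached to these data the rank $n$ bundle $E(D)=\Omega^1_X(\log D)$, and one may ask whether this bundle determines $D$. For hyperplanes in $P^n$ and $m\ge 2n+3$, Dolgachev and Kapranov ([DK], Theorem 7.2) showed that it does, except when the hyperplanes osculate a rational normal curve. Vallès [V] lowered the bound to the optimal $m\ge n+3$.

Later work on $P^n$ treats hyperplanes in special position [Do], [FMV], one smooth hypersurface [UY], and several hypersurfaces [A1], [A2]. For an arbitrary variety $X\subset P^r$ the closest result is due to Ballico, Huh and Malaspina [BHM]: the map $D\mapsto E(D)$ is generically injective on arrangements of $m\ge r+3$ hyperplane sections. See also [HJ] for blown-up surfaces.

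Here we extend the theorem of Dolgachev, Kapranov and Vallès, with its complete list of exceptions, to every $X$. The rational normal curve is replaced by a curve $C$ of any genus. The osculating hyperplanes are replaced by the divisors $p+C^{(n-1)}$ in the symmetric product $C^{(n)}$, and $X$ may be a cover of $C^{(n)}$ branched along such divisors. Two linearly equivalent sets of points of $C$ then give two arrangements on $X$ with the same bundle. We call them a *Schwarzenberger pair*.

Suppose that the $D_i$ are ample and numerically proportional. Let $L$ be a component of least degree and put $\kappa=K_X\cdot L^{n-1}/L^n$. Our main result (Theorem 6.1) says that, for
$$m>5n+5+2\max(\kappa,0),$$
a simple normal crossing divisor $D'\ne D$ has $E(D')\cong E(D)$ if and only if $(D,D')$ is a Schwarzenberger pair. No genericity is assumed. If $n\geq 3$ and all the $D_i$ have the same degree, it is enough that
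$$m>2n+3+\kappa .$$
For hyperplanes $\kappa=-n-1$, and this is the bound of Vallès. On every Fano variety the original bound $m\ge 2n+3$ implies it. Under an explicit general position condition we need only $m\ge n+3$, on any $X$. In particular, for non-linear $X$ the number $r+3$ of [BHM] can be replaced by $n+3$ (Corollary 6.6).

One might expect $m\ge n+3$ to be always sufficient. This is false: Theorem 3.2 gives counterexamples for every $n\ge2$ and every $m\ge n+3$. Thus no bound depending on $n$ alone exists. The examples also show that $m>2n+3+\kappa$ is sharp for quadrics, as it is for $P^n$. We do not determine the best bound for larger $\kappa$, and we do not treat components with non-proportional classes.

The proof begins with a vector field along a component of $D$, as in the method of unstable hypersurfaces of [V] and [A1]. It uses no resolution of $E(D)$. Instead, an isomorphism $E(D)\cong E(D')$ takes closed forms to closed forms. This lets us deform the component to all orders (§4), and the deformations are parametrized by the curve $C$ (§5).

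## §1. Arrangements and logarithmic forms.

**1.1.** Throughout, $X$ is a smooth connected complex projective variety of dimension $n\ge2$. An *arrangement* is a reduced divisor $D=D_1+\dots+D_m$ with simple normal crossings. We write $D_J=\sum_{j\in J}D_j$.

We call $D$ *polarized* if its components are ample and numerically proportional. Then $D_i\equiv d_iL$ with rational $d_i\ge1$, where $L$ is one of the components. We put
$$\deg B=B\cdot L^{n-1}/L^n,\qquad \kappa=\deg K_X .$$
Any $j\le n$ components meet in a non-empty smooth subvariety of codimension $j$, which is connected if $j<n$.

**1.2.** We use two facts from [De], valid for any arrangement. First, every global section of $E(D)$ is a closed form. Second, there is the residue sequence
$$0\to\Omega^1_X\to E(D)\to\bigoplus\mathcal O_{D_i}\to0,$$
whose connecting map takes $(a_i)\in\mathbf C^m$ to $\sum a_ic_1(D_i)$, up to a constant factor.

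Let $D$ be polarized and let $W=H^0(X,E(D))$. The residues $(\mathrm{res}_i\,\omega)$ of the forms $\omega\in W$ fill the hyperplane $\sum d_ia_i=0$. Fix a subspace $V\subset W$ mapping isomorphically onto this hyperplane. Let $V_J\subset V$ consist of the forms with poles only on $D_J$, so that $\dim V_J=|J|-1$. Let $W^i\subset W$ consist of the forms with no pole on $D_i$, and put $W^{ij}=W^i\cap W^j$.

We say that a space of forms *generates along* an irreducible subvariety $S$ if its elements are regular at the generic point of $S$ and span $\Omega^1_X$ there.

**1.3. Lemma.** *Let $D$ be polarized, let $Y=D_i$ and let $i\notin J$.*

*a) Any $n$-dimensional subspace of $V$ spans $\Omega^1_X$ at the generic point of $X$.*

*b) Any $(n-1)$-dimensional subspace of $V_J$ spans $\Omega^1_Y$ at the generic point of $Y$.*

*c) Let $|J|\ge n+1$, and let $\xi$ be a rational vector field on $Y$ such that $\omega(\xi)$ is constant for each $\omega\in V_J$. Then $\xi=0$.*

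*Proof:* a) There are $n$ components along which the residues of the subspace are independent. At a common point of these components the subspace generates $E(D)$. Part b) is the same argument on $Y$. In c) the forms with $\omega(\xi)=0$ make up a subspace of dimension at least $n-1$, so b) applies. ∎

**1.4.** Let $|J|=n+1$. By Lemma 1.3 a), the line $\bigwedge^nV_J$ gives a non-zero section of $K_X+D_J$. Denote its divisor of zeroes by $R_J$. The space $V_J$ generates $E(D_J)$ exactly outside $R_J$, and
$$\deg R_J=\kappa+\sum_{j\in J}d_j.\tag{1.1}$$
For hyperplanes in $P^n$ all the $R_J$ are zero.

## §2. Schwarzenberger pairs.

**2.1.** Let $C$ be a smooth connected projective curve. For $p\in C$ let $H_p=p+C^{(n-1)}\subset C^{(n)}$. This divisor is ample and $H_p^n=1$. For a divisor $P$ on $C$ define $H_P$ by linearity. If $P$ is effective and reduced, $H_P$ is an arrangement.

A line bundle $M$ on $C$ has a *secant bundle* $M^{[n]}$ on $C^{(n)}$, with fibre $H^0(M|_Z)$ at a divisor $Z$; see [Schw], [Mat]. The next statement is classical for $P=\emptyset$. For $C=P^1$ it corresponds to Theorem 6.4 of [DK].

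**2.2. Proposition.** *For a finite set $P\subset C$ the trace of forms gives an isomorphism $K_C(P)^{[n]}\cong E(H_P)$. It takes the residue at $p\in P$ to the residue along $H_p$.*

*Proof:* Near a point $\sum n_ip_i$ everything splits as a product over $i$. So it suffices to work near $np$. Let $z$ be a coordinate at $p$ and let $s_j=\sum_a z_a^j$.

If $p\notin P$, the basis $z^{j-1}dz$, $1\le j\le n$, has traces $ds_j/j$, and $s_1,\dots,s_n$ are coordinates. If $p\in P$, the basis $z^{j-1}dz$, $0\le j\le n-1$, has traces $d\log(z_1\cdots z_n)$ and $ds_j/j$ for $1\le j\le n-1$. The functions $z_1\cdots z_n,s_1,\dots,s_{n-1}$ are coordinates, and the first one defines $H_p$. ∎

**2.3.** By a *Kummer map* we mean a finite surjective morphism $\pi:X\to C^{(n)}$ which is étale outside $H_\Sigma$ for some finite set $\Sigma\subset C$. We take $\Sigma$ minimal.

By Abhyankar's lemma $\pi$ is locally a toric cover. Since $X$ is smooth, it has the form $(z_j)\mapsto(z_j^{e_j})$ in suitable coordinates. Hence $\widetilde H_p=\pi^{-1}(H_p)_{\rm red}$ is smooth. Being ample, it is irreducible, and $\pi^*H_p=e_p\widetilde H_p$ with $e_p>1$ exactly for $p\in\Sigma$.

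For every finite set $P$ the divisor $\widetilde H_P=\sum_{p\in P}\widetilde H_p$ is a polarized arrangement. If $P\supset\Sigma$, then $E(\widetilde H_P)=\pi^*E(H_P)$.

**2.4. Definition.** *Two distinct arrangements $D,D'$ on $X$ form a Schwarzenberger pair if there are a Kummer map $\pi:X\to C^{(n)}$ and linearly equivalent finite sets $P,P'\subset C$ such that*
$$P\cap\Sigma=P'\cap\Sigma,\qquad D=\widetilde H_P,\qquad D'=\widetilde H_{P'}.$$

**2.5. Proposition.** *Let $(D,D')$ be a Schwarzenberger pair. Then:*

*a) $E(D)\cong E(D')$.*

*b) The map $\pi$ is an abelian Galois cover, and its group preserves each component of $D$. Its degree is $D_i^n$, for any component $D_i$ of $D$ not in $D'$.*

*Proof:* a) The bundle $E(D)$ is the subsheaf of $\pi^*K_C(P\cup\Sigma)^{[n]}$ on which the residues at the points of $\Sigma-P$ vanish. The same holds for $D'$. Take a function $t$ on $C$ with divisor $P-P'$. Multiplication by $t$ identifies $K_C(P\cup\Sigma)$ with $K_C(P'\cup\Sigma)$. It multiplies the residue at $p\in\Sigma$ by $t(p)\neq0$, so it identifies the two subsheaves.

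b) For $n\ge2$ the fundamental group of $(C-\Sigma)^{(n)}$ is abelian. Also $D_i=\pi^*H_p$ for some $p\notin\Sigma$, and $H_p^n=1$. ∎

**2.6. Examples.** a) For hyperplanes in $P^n$, Proposition 2.5 b) gives $\deg\pi=1$. Then $C=P^1$ and the $H_p$ osculate a rational normal curve. These are the exceptions of [DK].

b) One can take $X=C^{(n)}$ with $C$ of any genus, or an étale cover of it.

c) Let $\ell_0,\dots,\ell_r$, $r\geq n$, be equations of distinct hyperplanes osculating a rational normal curve in $P^n$. The relations $x_j^e=\ell_j$ define a smooth complete intersection in $P^r$ with a Kummer map to $P^n$. Every Fermat hypersurface arises in this way.

## §3. Arrangements on varieties of power sums.

**3.1.** Let $m\ge n+3$ and $k=m-n-1$. Let $X_{n,m}\subset P^{m-1}$ be given by
$$y_1^j+\dots+y_m^j=0,\qquad j=1,\dots,k .$$
Let $D$ be cut out on it by $y_1y_2\cdots y_m=0$, and $D'$ by $y_1(y_2-y_1)\cdots(y_m-y_1)=0$.

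**3.2. Theorem.** *The variety $X_{n,m}$ is smooth of dimension $n$. The divisors $D,D'$ are distinct arrangements of $m$ hyperplane sections, with*
$$\kappa+n+1=\binom{m-n-1}{2}.$$
*The bundles $E(D)$ and $E(D')$ are isomorphic, but $(D,D')$ is not a Schwarzenberger pair.*

*Proof:* Add a coordinate $y_0$, and regard $P^{m-1}$ as the space of non-constant vectors $(y_0,\dots,y_m)$ modulo translations and dilations. Put $a_0=-m$ and $a_1=\dots=a_m=1$. Then $X=X_{n,m}$ is defined by
$$\sum_{i=0}^m a_i\,g(y_i)=0\quad\text{for all polynomials $g$ of degree }\le k .$$
Let $D^{(s)}$ be cut out by the hyperplanes $y_i=y_s$, $i\ne s$. Thus $D=D^{(0)}$ and $D'=D^{(1)}$.

At each point of $X$ the $y_i$ take at least $k+2$ values. Otherwise some $g$ would vanish at all these values but one. A proper non-empty subsum of the $a_i$ would then be zero, which is not so.

Fix $s$ and normalize $y_s=0$. The logarithmic vector field $\sum_{i\ne s}u_iy_i\partial/\partial y_i$ is tangent to $X$ if and only if
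$$\sum_{i\ne s}a_iu_iy_i^j=0,\qquad j=1,\dots,k.$$
By Vandermonde this system has rank $k$ at every point of $X$. So $X$ is a smooth complete intersection, transversal to all the coordinate strata, and $D^{(s)}$ is an arrangement.

Put $b_i=a_iu_i$ for $i\ne s$, and $b_s=-\sum_{i\ne s}b_i$. The Euler field becomes $(a_0,\dots,a_m)$. Hence $E(D^{(s)})^*$ is the bundle with fibres
$$\Big\{b\in\mathbf C^{m+1}:\ \sum b_i\,g(y_i)=0\ \text{ for }\deg g\le k\Big\}\Big/\ \mathbf C\,(a_0,\dots,a_m).$$
This bundle does not depend on $s$.

By adjunction $\kappa=k(k+1)/2-m$, which is the stated value. For $y_0=0$ the only linear equation of $X$ is $\sum y_i=0$, so $D\ne D'$.

An automorphism preserving each component of $D$ multiplies each $y_i/y_1$ by a constant. It must preserve the linear equation, so it is the identity. Since $D_i^n=k!>1$, Proposition 2.5 b) shows that the pair is not a Schwarzenberger pair. ∎

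## §4. Movable components.

**4.1.** In this section and the next, $D$ is a polarized arrangement with $m\ge n+3$, and $D'\ne D$ is any arrangement. We fix an isomorphism $E(D)\cong E(D')$.

A component of $D$ is *common* if it lies in $D'$. Comparing determinants gives $D\sim D'$, so not all components are common.

The bundle $F=E(D)^*$ has two injective maps $\alpha,\alpha':F\to T_X$, with images $T_X(-\log D)$ and $T_X(-\log D')$. Put $N=\alpha'\alpha^{-1}$. It is a rational automorphism of $T_X$, and $\operatorname{div}\det N=D'-D$. For $\omega\in W$ and $u\in F$ we write $\omega(u)$ for the natural pairing, so that $\omega(u)=\omega(\alpha u)$.

The section of $E(D')$ corresponding to $\omega\in W$ is the form $\omega\circ N^{-1}$. Both forms are closed. Evaluate $d\omega$ on vector fields $(\xi,\eta)$, evaluate $d(\omega\circ N^{-1})$ on $(N\xi,\eta)$, and subtract. This gives
$$\xi\big(\omega(\eta)\big)-(N\xi)\big(\omega(N^{-1}\eta)\big)=\omega\big([\xi,\eta]-N^{-1}[N\xi,\eta]\big).\tag{4.1}$$
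This is the classical compatibility condition for two immersions with the same Gauss map, that is, for a Combescure transformation; compare [MN].

**4.2.** Let $Y$ be a non-common component, say $Y=D_1$. Take a polydisc centred at any point of $Y$, with $Y=\{z_1=0\}$ and $D=\{z_1\cdots z_q=0\}$. The restriction of $z_1\partial_1$ is a section of $F|_Y$ independent of the coordinates. Put
$$w=\alpha'(z_1\partial_1)|_Y\in H^0(Y,T_X|_Y),\qquad \varphi(\omega)=\omega(w)\quad\text{for }\omega\in W^1 .$$
We have $w\ne0$ because $Y\not\subset D'$.

Choose $\omega_0\in W$ with $\mathrm{res}_1\,\omega_0=1$. For small $t$ consider the equations
$$\alpha(u)=t\,\alpha'(u),\qquad \omega_0(u)=1\tag{4.2}$$
on a point $x$ near $Y$ and a vector $u\in F_x$ near $z_1\partial_1$. Write
$$u=\sum_{j\le q}y_jz_j\partial_j+\sum_{j>q}y_j\partial_j,\qquad b_j(z,y)=dz_j(\alpha'u).$$
The $b_j$ are holomorphic. The second equation expresses $y_1$ as a holomorphic function of $z,y_2,\dots,y_n$, equal to $1$ for $z_1=y_2=\dots=y_n=0$. The first equation reads
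$$z_1=tb_1/y_1,\qquad z_jy_j=tb_j\ \ (2\le j\le q),\qquad y_j=tb_j\ \ (j>q).\tag{4.3}$$

Where $z_2\cdots z_q\ne0$, the implicit function theorem gives $z_1,y_1,\dots,y_n$ as holomorphic functions of $t,z_2,\dots,z_n$. So the solutions form a manifold $\mathcal Y^\circ$, on which $t$ is a submersion with zero fibre $Y-\bigcup_{l\ne1}D_l$. We expand functions on it in powers of $t$.

**4.3. Definition.** *The component $Y$ is movable to order $k$ if, in each polydisc, the coefficients of $1,t,\dots,t^{k-1}$ are holomorphic for $z_1,y_1,\dots,y_n$, and are constant for every function $\omega(u)$, $\omega\in W^1$.*

This always holds for $k=1$. Suppose that it holds for $k$. Then on $\mathcal Y^\circ$ we have
$$\omega(u)=\varepsilon_\omega(t)+t^k\psi(\omega)+O(t^{k+1}),\qquad\omega\in W^1 .$$
Here $\varepsilon_\omega$ is a polynomial of degree $<k$ with $\varepsilon_\omega(0)=0$. The function $\psi(\omega)$ on the zero fibre does not depend on the coordinates.

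Since $\omega(u)=t\,\omega(\alpha'u)$, we have $\psi=\varphi$ for $k=1$. For $k\ge2$ each $\varphi(\omega)$ is constant. In that case Lemma 1.3 c) shows that $w$ is not tangent to $Y$ at a general point.

**4.4. Lemma.** *Let $Y$ be movable to order $k$. Then the $\psi(\omega)$ are rational functions on $Y$. Along a component $S$ of $Y\cap D_l$, the polar part of $\psi(\omega)$ is $\mathrm{res}_l\,\omega$ times a fixed polar part of order at most one, which is zero if $D_l$ is common. If no $\psi(\omega)$ has a pole, then $Y$ is movable to order $k+1$.*

*Proof:* The coefficient of $t^k$ in each right hand side of (4.3) involves only lower coefficients of $z_1$ and $y$, so it is holomorphic. Thus the coefficients of $t^k$ in $z_1$ and in $y_j$, $j>q$, are holomorphic.

For $2\le j\le q$, the coefficient $y_{j,k}$ of $t^k$ in $y_j$ has at most a simple pole, along $z_j=0$. If this component is common, then $z_j$ divides $b_j$ and there is no pole.

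A form $\omega\in W^1$ can be written as $\sum_{j=2}^q r_j\,dz_j/z_j+\theta$, where the $r_j$ are its residues and $\theta$ is holomorphic. Then
$$\omega(u)=\sum_{j=2}^q r_jy_j+t\,\theta(\alpha'u).$$
So $\psi(\omega)-\sum r_jy_{j,k}$ is holomorphic. For each $l\ne 1$ some form in $W^1$ has non-zero residue on $D_l$. All the assertions follow, since regular functions on $Y$ are constant. ∎

**4.5.** Suppose that $w$ is not everywhere tangent to $Y$, and work near a general point of $Y$. By (4.3) the projection $\mathcal Y^\circ\to X$ is a local isomorphism there. So $t$ becomes a local equation of $Y$. Also $v=\alpha'u$ becomes a holomorphic vector field extending $w$, with $Nv=v/t$.

The image $\mathcal K$ of $\alpha-t\alpha'$ is a subbundle of $T_X$ of rank $n-1$. It equals $T_Y$ along $Y$, so it is complementary to $v$. Its sections lie in $\alpha(F)$, and off $Y$ it is the image of $1-tN$. Hence $N$ induces a holomorphic endomorphism of $\mathcal K$, and $1-tN$ is invertible on $\mathcal K$. The operator $N^{-1}$ is holomorphic, because we are away from $D'$.

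Formula (4.1) with $\xi\in\mathcal K$ and $\eta=v$ gives
$$(\xi-tN\xi)\big(\omega(v)\big)=\omega\big([\xi,v]-N^{-1}[N\xi,v]+(N\xi)(t)\,v\big).\tag{4.4}$$
Therefore there is a holomorphic map $\zeta:\mathcal K\to T_X$ such that
$$\xi\big(\omega(v)\big)=\omega\big(\zeta(\xi)\big)\qquad\text{for all }\xi\in\mathcal K,\ \omega\in W.\tag{4.5}$$
It is unique and $\mathcal O$-linear by Lemma 1.3 a). Since $\omega_0(v)=1/t$, we have in particular
$$\xi(t)=-t^2\,\omega_0\big(\zeta(\xi)\big).\tag{4.6}$$

We call $Y$ *movable* if it is movable to every order and $\zeta=0$.

**4.6. Lemma.** *Suppose that $W^1$ generates along $Y$. If $Y$ is movable to order $k$, there is a rational homomorphism $\Theta:T_Y\to T_X|_Y$ such that*
$$d\psi(\omega)=\omega\circ\Theta\qquad\text{for all }\omega\in W^1.\tag{4.7}$$
*If $Y$ is movable to every order, it is movable.*

*Proof:* It suffices to find $\Theta$ analytically near a general point. Indeed, $n$ of the equations (4.7) determine $\Theta$ and show that it is rational.

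For $k=1$ apply (4.1) to $\xi=\partial_j$, $j\ge2$, and $\eta=N(z_1\partial_1)$. The fields $N\xi$ and $\eta$ are holomorphic. On $Y$ we obtain
$$\partial_j\varphi(\omega)=\omega\big((N\xi)(z_1)\,\partial_1+[\xi,\eta]-N^{-1}[N\xi,\eta]\big),$$
which has the required form.

For $k\ge2$ we can use n. 4.5. As $\omega(v)=\omega(u)/t$, formula (4.5) gives, for $\omega\in W^1$,
$$\omega\big(\zeta(\xi)\big)=t^{k-1}\,d\psi(\omega)(\xi)+O(t^k)+O\big(\xi(t)\big).$$
Suppose that $\zeta=O(t^j)$. Then $\xi(t)=O(t^{j+1})$ by (4.6), since $\omega_0$ has a simple pole. If $j<k-1$, it follows that $\zeta=O(t^{j+1})$, because $W^1$ generates along $Y$. Hence $\zeta=O(t^{k-1})$, and $\Theta=(\zeta/t^{k-1})|_Y$ satisfies (4.7). If this holds for every $k$, then $\zeta=0$. ∎

Suppose now that $W^1$ generates along $Y$ but $Y$ is not movable. Let $k$ be the last order to which it is movable. Then some $\psi(\omega)$ has a pole. Call a component $S$ of $Y\cap D_l$ *bad* if such a pole occurs along it. Call an index $l\ne1$ *bad* if $Y\cap D_l$ has a bad component, and *good* otherwise.

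**4.7. Proposition.** *In this situation:*

*a) If $S\subset Y\cap D_l$ is bad, then $W^{1l}$ does not generate along $S$. In particular $S\subset R_J$ whenever $1,l\notin J$.*

*b) One of the following holds.*

*(i) For some non-common $D_l\neq Y$ the space $W^{1l}$ does not generate along $Y$.*

*(ii) There are at most $n$ good indices, and the image of $\Theta$ is not contained in the line spanned by $w$.*

*Proof:* a) For $\omega\in W^{1l}$ the function $\psi(\omega)$ is regular along $S$. If these forms generate along $S$, then $\Theta$ is regular there by (4.7). So every $d\psi(\omega)$, $\omega\in W^1$, has at most a simple pole along $S$. Then $\psi(\omega)$ has none.

b) Suppose first that $\Theta=\beta\otimes w$ for a rational 1-form $\beta$ on $Y$. Then $d\psi(\omega)=\varphi(\omega)\beta$ and $\beta\ne0$. If $k=1$, then $\varphi=\psi$, so all the $\psi(\omega)$ are constant multiples of one function. If $k\geq 2$, all the $d\psi(\omega)$ are constant multiples of $\beta$.

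In both cases the kernel of $\omega\mapsto d\psi(\omega)$ is a hyperplane in $W^1$. For a bad index $l$ this hyperplane lies in $W^{1l}$, and so equals it. Thus $W^{1l}$ annihilates $w$. By Lemma 4.4 the component $D_l$ is not common, so (i) holds.

It remains to show that $\Theta$ has this form whenever the set $G$ of good indices has at least $n+1$ elements. For $\omega\in V_G$ both $\psi(\omega)$ and $\varphi(\omega)$ are constant. So $\Theta$ takes values in the annihilator of $V_G$ in $T_X|_Y$.

At the generic point this annihilator is non-zero, since $\Theta\ne0$. By Lemma 1.3 b) it is a line complementary to $T_Y$. Write $w=\xi+w'$ with $\xi\in T_Y$ and $w'$ in this line. Then $\omega(\xi)=\varphi(\omega)$ is constant for $\omega\in V_G$, so $\xi=0$ by Lemma 1.3 c). Hence the line is spanned by $w$. ∎

The next proof is a version of the usual argument with a chain of three closed forms $\omega\circ N^{-1}$, $\omega$, $\omega\circ N$; compare [Mag].

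**4.8. Proposition.** *If there are $n+1$ common components, then every non-common component $Y$ is movable.*

*Proof:* Let $J$ index $n+1$ common components and let $\omega\in V_J$. Then $\omega$ is also a section of $E(D')$, so $\omega\circ N\in W$. Hence $\varphi(\omega)=\mathrm{res}_1(\omega\circ N)$ is constant. By Lemma 1.3 c) the field $w$ is not everywhere tangent to $Y$, and n. 4.5 applies.

Use (4.5) for $\omega$ and for $\omega\circ N$. Since $Nv=v/t$, we get
$$\omega\big((1-tN)\zeta(\xi)\big)=\xi(t)\,\omega(v)/t .$$
By Lemma 1.3 a), $(1-tN)\zeta(\xi)=\xi(t)\,v/t$. Off $Y$ the left hand side lies in $\mathcal K$, so both sides vanish. Thus $\xi(t)=0$ and $\zeta(\xi)$ is a multiple of $v$. Now (4.6) gives $\zeta=0$.

So $\mathcal K=\ker dt$, and by (4.5) every $\omega(u)$, $\omega\in W$, is a function of $t$ near our point. At each order the functions $\psi(\omega)$ are therefore constant, and Lemma 4.4 applies. ∎

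## §5. Movable components and symmetric products.

**5.1. Theorem.** *In the situation of n. 4.1, suppose that some non-common component $Y=D_1$ is movable. Then $(D,D')$ is a Schwarzenberger pair.*

We first move $Y$ in a trivial analytic family (n. 5.2). We then extend the family over a projective curve (nn. 5.3 and 5.4). Finally we construct the Kummer map (nn. 5.5 and 5.6).

**5.2.** In each polydisc the series for $z_1$ and $y$ have holomorphic coefficients. For small $t$ they converge uniformly on a torus $|z_2|=\dots=|z_n|=\epsilon$. By the maximum principle they converge inside it.

So, over a small disc $\Delta$, the manifold $\mathcal Y^\circ$ extends to a submanifold $\mathcal Y\subset X\times\Delta$ which is smooth and proper over $\Delta$, with zero fibre $Y$. It carries a section $u$ of $F$ satisfying (4.2).

Near a general point of $Y$ we have $\zeta=0$, so $\mathcal K=\ker dt$ by (4.6). Then (4.4) gives $[\xi,v]=N^{-1}[N\xi,v]$ for $\xi\in\mathcal K$. Put $a=v(t)$ and apply $dt$ to this equality. Since $dt\circ N^{-1}=t\,dt$, we find $(\xi-tN\xi)(a)=0$. So $a$ is a function of $t$, and $a(0)\neq0$.

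The holomorphic field $(\alpha'u/a(t),\ \partial/\partial t)$ is tangent to $\mathcal Y$ near this point, hence everywhere. After shrinking $\Delta$, its flow trivializes $\mathcal Y$. We obtain a holomorphic map
$$\mu:\Delta\times Y\to X .$$
Each $\mu_t$ is an embedding, $\mu_0$ is the inclusion, and $\mu$ is a local isomorphism at a general point.

For $t\ne0$ the velocity $\partial\mu/\partial t=\alpha(u)/(ta)$ is a logarithmic vector. So over $\Delta^*=\Delta-\{0\}$ each curve $t\mapsto\mu(t,y)$ either lies in $D_l$ or misses it. Thus
$$\mu^{-1}(D_l)\cap(\Delta^*\times Y)=\Delta^*\times Y_l,\qquad l=1,\dots,m.$$
Each $Y_l$ is the support of an ample divisor on $Y$, and $Y_l=Y\cap D_l$ for $l\ge2$. Since $\mu_t$ is an embedding,
$$\dim\bigcap_{l\in I}Y_l\le n-|I|\tag{5.1}$$
for every set $I$ of indices. A negative value means that the intersection is empty.

**5.3.** Let $\mathcal H$ be the Zariski closure of the arc $\{(\mu_t,t):t\in\Delta\}$ in $\mathrm{Hom}(Y,X)\times\mathbf A^1$. It is irreducible. We claim that it is a curve.

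For a general point $(\nu,t)\in\mathcal H$ the map $\nu$ is an embedding. Its image is a component of the divisor $\det(\alpha-t\alpha')=0$ and does not lie in $D$. Moreover $\nu(Y_l)\subset D_l$. For given $t$ this leaves finitely many possibilities for $\nu(Y)$ and the $\nu(Y_l)$.

Two maps with the same images differ by an automorphism of $Y$ preserving every $Y_l$. By Lemma 1.3 c) the group of such automorphisms has zero Lie algebra, so it is countable. Hence $t$ has countable fibres on a dense open subset of $\mathcal H$, which proves the claim.

Let $\widetilde C$ be the smooth projective model of $\mathcal H$. It contains $\Delta$, and $\mu$ extends to a dominant rational map $\widetilde C\times Y\dashrightarrow X$. By n. 5.2 the divisor $\mu^*D_l$ has support
$$(\widetilde C\times Y_l)\cup(\Gamma_l\times Y)$$
for a finite set $\Gamma_l\subset\widetilde C$.

**5.4. Lemma.** *The map $\mu:\widetilde C\times Y\to X$ is a finite morphism, and each $\Gamma_l$ is non-empty.*

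*Proof:* Fix $c\in\widetilde C$ and let $I=\{l:c\in\Gamma_l\}$. The map $\mu$ is defined at the generic point of $\{c\}\times Y$, so $|I|\le n$.

Let $l\notin I$ and $y\notin Y_l$. Outside a set of codimension two, $\mu$ maps a neighbourhood of $(c,y)$ to the affine variety $X-D_l$. So it is regular at $(c,y)$. Thus all points of indeterminacy over $c$ lie in $\bigcap_{l\notin I}Y_l$.

Suppose that $|I|\ge2$. Choose a set $T$ of $n+1-|I|$ indices outside $I$. By ampleness $\bigcap_{l\in T}Y_l$ is non-empty, of dimension at least $|I|-2$. For $y$ in this set, $\mu$ is not regular at $(c,y)$, since its value would lie on $n+1$ components of $D$. So the set is contained in $\bigcap_{l\notin I}Y_l$, and (5.1) gives
$$|I|-2\le n-m+|I|.$$
This contradicts $m\ge n+3$.

Hence $|I|\le1$. Then $\bigcap_{l\notin I}Y_l$ is empty, and $\mu$ is a morphism. A general curve $\widetilde C\times\{y\}$ is not contracted, so its image meets $D_l$. Therefore $\Gamma_l\ne\emptyset$. It follows that $\mu^*D_l$ is ample, so $\mu$ is finite. ∎

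**5.5.** Let $Z_0\subset X\times P^1$ be the image of $(\mu,t)$. It is an irreducible component of the hypersurface $\det(\alpha-t\alpha')=0$. So its degree $e$ over $X$ is at most $n$.

Let $C$ be the smooth projective curve whose function field is the algebraic closure of $\mathbf C(t)$ in $\mathbf C(Z_0)$. Since $\mathbf C(Z_0)\subset\mathbf C(\widetilde C\times Y)$, we have a map $\widetilde C\to C$.

The image $Z$ of $\widetilde C\times Y$ in $C\times X$ is a divisor birational to $Z_0$. By Lemma 5.4 it is finite over $X$. So it defines a morphism
$$\pi:X\to C^{(e)},\qquad \pi^*H_c=Z_c .$$
By the choice of $C$, the general fibre $Z_c$ is reduced and irreducible. It is therefore one of the smooth ample divisors $\mu(\{\tilde c\}\times Y)$. Thus $\pi$ is finite. Consequently $e=n$ and $\pi$ is surjective.

Near a general point $x$ write $\pi(x)=c_1+\dots+c_n$, and use the $c_a$ as coordinates. The identity $dt\circ N=dt/t$ of n. 5.2 holds on all of the irreducible variety $Z$. Hence $N$ is diagonal in these coordinates, with the distinct eigenvalues $1/t(c_a)$.

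The curves $\mu(\widetilde C\times\{y\})$ are tangent to an eigendirection. So along each of them only the corresponding $c_a$ varies. This means that
$$\pi\big(\mu(\tilde c,y)\big)=c+\pi_Y(y),\tag{5.2}$$
where $c\in C$ is the image of $\tilde c$ and $\pi_Y:Y\to C^{(n-1)}$ is a finite morphism.

**5.6.** *End of the proof of Theorem 5.1:* Let $x$ be a general point of a component of the ramification divisor of $\pi$. Let $B\subset C^{(n)}$ be the image of this component. We show that $B=H_p$ for some $p$.

Suppose that $B$ is the diagonal. Then $\pi(x)=2c+c_3+\dots+c_n$ with $c$ general. The image of $d\pi_x$ is the tangent space of the diagonal, which at this point is also the tangent space of $H_c$. So $Z_c=\pi^*H_c$ is singular at $x$, contrary to n. 5.5.

Suppose that $B$ is neither the diagonal nor an $H_p$. Then $\pi(x)=c_1+\dots+c_n$, where the $c_a$ are distinct and are not branch points of $\widetilde C\to C$. For each $a$ we can write $x=\mu(\tilde c,y)$ with $\tilde c$ over $c_a$. By (5.2) the map $\pi_Y$ is ramified at $y$. So $\pi(x)-c_a$ lies on the branch divisor of $\pi_Y$.

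Thus $B$ lies locally in a hypersurface whose equation does not involve $c_a$, and $\partial/\partial c_a$ is tangent to $B$. This cannot hold for every $a$.

So $\pi$ is a Kummer map. For $\tilde c\in\Gamma_l$ we have $D_l=\mu(\{\tilde c\}\times Y)=\widetilde H_c$. Hence $D=\widetilde H_P$ for a finite set $P$.

Finally, $\det N=\prod_a t(c_a)^{-1}$, so
$$D-D'=\pi^*H_{\operatorname{div}t}.$$
The coefficients on the left are $0$ or $\pm1$. Hence the zeroes and poles of $t$ are simple and lie outside $\Sigma$. Therefore $D'=\widetilde H_{P'}$ with $P'=P-\operatorname{div}t$, as required. ∎

## §6. A Torelli theorem on projective varieties.

**6.1. Theorem.** *Let $X$ be a smooth projective variety of dimension $n\ge2$. Let $D$ be a polarized arrangement on $X$ with $m\ge n+3$ components, and let $D'$ be any arrangement. Assume one of the following:*

*a) $m>5n+5+2\max(\kappa,0)$;*

*b) $n\ge3$, the $D_i$ are numerically equivalent, and $m>2n+3+\kappa$;*

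*c) for all $i\ne j$ the space $W^{ij}$ generates along each component of $D_i\cap D_j$;*

*d) $D$ and $D'$ have at least $n+1$ common components.*

*Then $E(D)\cong E(D')$ if and only if either $D=D'$, or $(D,D')$ is a Schwarzenberger pair.*

**6.2.** The "if" part is Proposition 2.5. For the converse let $D\ne D'$. By Theorem 5.1 it is enough to find one movable non-common component.

In case d) this is Proposition 4.8. In case c) the space $W^i$ generates along $D_i$ for every $i$, and Proposition 4.7 a) leaves no room for a bad index. So every non-common component is movable.

In cases a) and b) we may now assume that at most $n$ components are common.

**6.3.** *Proof in case b):* By (1.1) the hypothesis says that
$$\deg R_J<m-n-2\quad\text{for all }J.\tag{6.1}$$
Call a non-common index $i$ *degenerate* if there is a non-common index $l(i)$, possibly equal to $i$, such that $D_i\subset R_J$ whenever $i,l(i)\notin J$.

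Suppose that all non-common indices are degenerate. There are at least $m-n$ of them. List them by following $i,\ l(i),\ l(l(i)),\dots$, and start afresh whenever the next index is already listed. Let $I$ consist of the first $m-n-1$ indices of the list.

We have $l(i)\in I$ for all $i\in I$, except perhaps the last one. So if $J$ is the complement of $I$ in $\{1,\dots,m\}$, the divisor $R_J$ contains $m-n-2$ components of $D$. This contradicts (6.1).

Hence some non-common component, say $Y=D_1$, is not degenerate. In particular $V\cap W^1$ generates along $Y$. Suppose that $Y$ is not movable. Alternative (i) of Proposition 4.7 b) would make it degenerate, so there are at most $n$ good indices.

Include the good indices in a set $G\subset\{2,\dots,m\}$ with $n$ elements. By Lemma 1.3 b) the space $V_G$ has rank $n-1$ along $Y$. The spaces $V_{G\cup\{j\}}$, $j\ne1$, span $V\cap W^1$. So one of them generates along $Y$, and for the corresponding $J=G\cup\{j\}$ we have $Y\not\subset R_J$.

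The $m-n-2$ indices $l\notin J\cup\{1\}$ are all bad. Since $n\ge3$, each $Y\cap D_l$ is irreducible. It lies in $R_J\cap Y$ by Proposition 4.7 a). Intersecting with $L^{n-2}$, we get $m-n-2\le\deg R_J$. This contradicts (6.1). ∎

**6.4.** *Proof in case a):* Put $\kappa^+=\max(\kappa,0)$ and $s=n+1+\kappa^+$. Order the components so that $d_1\le\dots\le d_m$. Let
$$J=\{1,\dots,n+1\},\qquad J'=\{n+2,\dots,2n+2\}.$$
By (1.1) each of $R_J$ and $R_{J'}$ contains at most $s$ of the $D_i$ with $i>2n+2$. The hypothesis reads $m>(2n+2)+n+2s+1$. So there are two indices $i'>i>2n+2$ whose components are non-common and lie in neither $R_J$ nor $R_{J'}$.

Put $Y=D_i$. For every $l$ the space $W^{il}$ contains $V_J$ or $V_{J'}$, so it generates along $Y$. Suppose that $Y$ is not movable. Then alternative (ii) of Proposition 4.7 b) holds.

Let $n\ge3$. For a bad index $l\notin J$ we have $Y\cap D_l\subset R_J$. The sum of the $d_l$ over these indices is thus at most $\deg R_J\le s\,d_{n+1}$, so there are at most $s$ of them. With at most $n$ good indices this gives $m\le1+(n+1)+s+n$, a contradiction.

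Let $n=2$. Then $A=\Theta\wedge w$ is a non-zero rational section of
$$\Omega^1_Y\otimes\textstyle\bigwedge^2T_X|_Y\cong\mathcal O_Y(Y).$$
For a basis $\omega_1,\omega_2$ of $V_J$, formula (4.7) gives
$$(\omega_1\wedge\omega_2)(A)=\varphi(\omega_2)\,d\psi(\omega_1)-\varphi(\omega_1)\,d\psi(\omega_2).$$
Recall that $\varphi$ is either $\psi$ or constant. So by Lemma 4.4 the right hand side is regular outside $D_J$. At a point of $Y\cap D_J$ we may take $\omega_1$ regular, and the pole has order at most two. The form $\omega_1\wedge\omega_2$ has divisor $R_J-D_J$. Hence
$$\operatorname{div}A\ge-(R_J+D_J)|_Y .$$

Now take a point of $Y\cap D_l$, $l\notin J\cup\{i\}$, which is not on $R_J$. As in the proof of Proposition 4.7 a), the map $\Theta$ and all the $\psi(\omega)$ are regular there, and so are all the $\varphi(\omega)$. Take $\omega\in W^i$ with a pole on $D_l$. The regularity of $\omega\circ\Theta$ and $\omega(w)$ shows that $\Theta$ and $w$ are both tangent to $D_l$ at this point. So $A$ vanishes there.

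Counting the zeroes and poles of $A$, and dividing by $Y\cdot L$, we obtain
$$d_i\ \ge\sum_{l\notin J\cup\{i\}}d_l-2\deg R_J-\sum_{j\in J}d_j .$$
Since $d_{i'}\ge d_i$, this and (1.1) give $(m-5)\,d_3\le2\kappa+9d_3$. So $m\le14+2\kappa^+$, a contradiction. Theorem 6.1 is proved. ∎

**6.5. Corollary.** *Let $D$ be a polarized arrangement with $m\geq n+3$ which satisfies a), b) or c). Suppose that $X$ is not a symmetric product of a curve, and that only the identity automorphism of $X$ preserves each component of $D$. Then $E(D)$ determines $D$ among all arrangements on $X$.*

*Proof:* By Proposition 2.5 b), $D$ belongs to no Schwarzenberger pair. ∎

**6.6. Corollary.** *Let $\Lambda$ be a base point free linear system of ample divisors with $\dim\Lambda>n$. An arrangement $D$ of $m\ge n+3$ general members of $\Lambda$ is determined by $E(D)$ among all arrangements on $X$.*

*Proof:* Let $f_i$ be the equation of $D_i$, and let $V$ be spanned by the forms $d\log(f_i/f_j)$. Given $i\ne j$, choose $J$ with $n+1$ elements, avoiding both. For general $D_i$ and $D_j$ no component of $D_i\cap D_j$ lies in $R_J$. So condition c) holds.

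Suppose that $E(D')\cong E(D)$ with $D'\ne D$. By n. 6.2 some $Y=D_i$ is movable, so all the $\varphi(\omega)$ are constant. Take a set $I\not\ni i$ of $n+2$ indices. Some $n$-dimensional subspace $U\subset V_I$ annihilates $w$. So $Y$ is a component of the divisor of zeroes of $\bigwedge^nU\subset H^0(K_X+D_I)$, which is defined by Lemma 1.3 a).

These divisors depend only on $D_I$ and $U$, and $U$ varies in a projective space of dimension $n$. Since $\dim\Lambda>n$, a general member of $\Lambda$ is not a component of any of them. ∎

This applies to the hyperplane sections of any non-linear $X\subset P^r$. For quadrics it settles the case $m=n+3$, which was left open in [BHM].

**6.7.** Let us compare the bounds with the examples.

For hyperplanes in $P^n$ and $m\geq n+3$, condition c) always holds. By Example 2.6 a) we recover the theorems of [DK] and [V]. For $m=n+2$ all arrangements of hyperplanes have the same bundle ([DK], Corollary 2.13). So the inequality in b) is sharp for $\kappa=-n-1$.

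The variety $X_{n,n+3}$ is a quadric, with $\kappa=-n$ and $m=2n+3+\kappa$. By Theorem 3.2 the inequality in b) is sharp for $\kappa=-n$ as well.

In general, let $n\geq 3$ and let the components of $D$ be numerically equivalent. Suppose that $D'\neq D$ has the same bundle and that $(D,D')$ is not a Schwarzenberger pair. Theorem 6.1 gives $\kappa+n+1\ge m-n-2$, while the examples of §3 have $\kappa+n+1=\binom{m-n-1}{2}$. We do not know whether these examples are extremal for $m\ge n+4$.
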